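\documentclass[pre,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Exact Coupling Thresholds and Control of Current Reversals in Coupled Ratchets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that a spring between two inertial ratchets can remove a current reversal of the single ratchet. We prove what the spring can do when the common unbiased drive has an arbitrary waveform. For the standard ratchet potential and damping $b=0.1$ there are two exact thresholds, $20.2\le k_\circ<k_*\approx24.09$. For every coupling $0<k<k_\circ$, a periodic waveform exists under which the single ratchet reverses as often as desired within an amplitude window, while the pair carries a prescribed small current of either sign throughout that window. For $k_\circ<k<k_*$ the pair can still be desynchronized, but it then moves forward under every drive. For $k>k_*$ it always synchronizes. Furthermore, one waveform can assign independent currents to any finite set of couplings below $0.499$.
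\end{abstract}

\maketitle

A particle in an asymmetric periodic potential can turn an unbiased force into directed motion. This ratchet effect underlies models of molecular motors and devices that sort particles or guide vortices~\cite{Reimann,HM}. When the particle has inertia no noise is needed, and the current may reverse as the driving amplitude is changed~\cite{Jung,Mateos}. Directed transport in such systems has been proved for slow driving~\cite{Butta}, but their reversals are known mainly from simulations.

Interaction between ratchets offers a way to control the reversals. Denisov related them to synchronization transitions~\cite{Denisov}. Vincent \emph{et al.}~\cite{Vincent} simulated two elastically coupled ratchets under a sinusoidal force. They found that the couplings $k=0.015$ and $0.05$ remove a reversal in the amplitude window $(0.0808,0.0823)$, that the pair synchronizes above $k\approx0.576$ at one amplitude, and that the largest currents occur in the synchronized regime. Reversals induced by the coupling were later computed for ratchet maps~\cite{Silva}. Lyapunov functions and matrix inequalities give sufficient conditions for synchronization~\cite{Lu,Olusola}. To our knowledge, there is no proof that coupling can remove a reversal, and no description of the currents that a desynchronized pair can carry.

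In this paper we address both questions for the potential and coupling of Ref.~\cite{Vincent}, leaving the waveform free. We characterize the desynchronized currents and obtain two exact thresholds. We then show that every coupling below the lower threshold can remove any number of reversals. Several ingredients are borrowed: reshaping a potential by fast vibration~\cite{Borromeo}, parametric excitation of a dimer~\cite{Fusco}, worst-case switching of a planar linear system~\cite{Margaliot}, rescaling near a homoclinic tangency~\cite{GST}, and moving several species by dividing the time among them~\cite{Bogunovic}.

The equations of motion are
\begin{equation}
\ddot x_i+b\dot x_i+V'(x_i)+k(x_i-x_{3-i})=F(t),\quad i=1,2.
\label{model}
\end{equation}
The drive $F=af(t)$ is continuous, bounded and unbiased, meaning $T^{-1}\int_0^TF\,dt\to0$. The potential is $V=V_1+V_2$, with
\[
V_1=-\frac{\sin\theta}{4\pi^2\delta},\quad
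V_2=-\frac{\sin2\theta}{16\pi^2\delta},\quad
\theta=2\pi(x-x_0),
\]
and $\delta=1.614324$. Its critical points satisfy $\cos\theta=(\sqrt3-1)/2$. We choose $x_0$ so that the minima are at the integers, and denote by $h$ the maximum in $(0,1)$. Then
\[
V''(0)=-V''(h)=\omega_0^2\approx0.99847,
\]
and neither $V'''(0)$ nor $V''''(0)$ vanishes. The curvature attains each of its extremes $\pm L$, $L\approx1.09035$, once per period, at $\cos\theta=(\sqrt{33}-1)/8$. The force $-V'$ has the same value at both points, which we write as $bv_*\approx0.04385$. We assume $0<b<2\omega_0$ throughout.

In terms of $Y=(x_1+x_2)/2$ and $r=(x_1-x_2)/2$,
\begin{gather}
\ddot Y+b\dot Y=g+F,\qquad \ddot r+b\dot r+(2k+q)r=0,\label{Yr}\\
g=-\frac{V'(x_1)+V'(x_2)}2,\qquad q=\frac{V'(x_1)-V'(x_2)}{x_1-x_2}.\nonumber
\end{gather}
A trajectory synchronizes if it tends to the invariant plane $\Sigma=\{r=\dot r=0\}$. For $k>0$ the separation is bounded, so the two particles have the same mean velocity $\lim x_i(t)/t$ whenever it exists.

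Our first indicator is the current. An \emph{ensemble} is a probability distribution of initial states in which the positions have a density for given velocities. For a tolerance $\varepsilon$, we write $J(k,a)\simeq v$ if, for all but a fraction $\varepsilon$ of the ensemble, particle 1 has a mean velocity within $\varepsilon$ of $v$. All long-time velocities are bounded by $\max|V'|/b$, so the ensemble current is then $v+O(\varepsilon)$. The single ratchet corresponds to $k=0$.

Our second indicator measures how fast the separation can grow at a given velocity. Let $\mathcal C$ be the convex hull of the curve $(-V'(x),V''(x))$. A \emph{control} is a piecewise continuous path $(g,q):[0,T]\to\mathcal C$, and $M_k$ is the corresponding propagator of the equation for $r$. For a finite set $K$ of positive couplings, put
\begin{equation}
\Lambda(K,v)=\sup\,\limsup\frac1T\min_{k\in K}\ln\|M_k\|.
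\end{equation}
The supremum is over sequences of controls with $T\to\infty$ and $T^{-1}\int_0^Tg\,dt\to bv$. We write $\Lambda(k,v)$ when $K=\{k\}$.

\begin{theorem}\label{T1}
Let $k>0$.

(a) If, under some unbiased drive, a trajectory has mean velocity $v$ and does not synchronize, then $\Lambda(k,v)\ge0$.

(b) If $\Lambda(k,v)>0$, then for every ensemble and every $\varepsilon>0$ there is a smooth periodic unbiased drive with $J\simeq v$, under which all but a fraction $\varepsilon$ of the ensemble fails to synchronize.
\end{theorem}

\noindent\emph{Proof of (a).} The mean of $g$ is $bv$, and $\|M_k\|$ does not tend to zero. It therefore suffices to show that $(g,q)$ in Eq.~(\ref{Yr}) lies in $\mathcal C$ at every separation.

Suppose $AV''-BV'\le M$ everywhere. We need $Aq+Bg\le M$. This is clear if $x_1=x_2$ or $AB=0$. Otherwise put $w=M+BV'$ and $\ell=-B/A$, so that $w+w'/\ell\ge0$. Evaluating this at a minimum of $w$ gives $w\ge0$. Label the particles so that $d=\ell(x_2-x_1)>0$, and let $w_i=w(x_i)$. Integration gives $w_2\ge e^{-d}w_1$, whence
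\[
w_1-w_2\le(w_1+w_2)\tanh\frac d2\le\frac d2(w_1+w_2).
\]
Thus $M-Aq-Bg=\frac12(w_1+w_2)+(w_2-w_1)/d\ge0$. \eop

Part (b) is proved below together with Theorem~\ref{T3}. We first evaluate the criterion at the damping used in Ref.~\cite{Vincent}.

\begin{theorem}\label{T2}
Let $b=0.1$. There are thresholds $20.2\le k_\circ<k_*\approx24.09$, determined by Eqs.~(\ref{kcirc}) and (\ref{closed}), with the following properties.

(i) If $0<k<k_\circ$, then $\Lambda(k,0)>0$.

(ii) If $k_\circ<k<k_*$, then $\Lambda(k,v_*)>0$, but $\Lambda(k,v)<0$ for all $v\le0$. Hence desynchronized motion occurs, and its mean velocity is positive under every unbiased drive. As $k\uparrow k_*$, this velocity tends to $v_*\approx0.4385$, uniformly over drives.

(iii) If $k>k_*$, every trajectory synchronizes exponentially under every drive.
\end{theorem}

\pf Consider first the switching rule $q=q_-$ when $r\dot r>0$ and $q=q_+$ otherwise~\cite{Margaliot}. Let $\kappa_\pm=2k+q_\pm$, and assume $\kappa_->0$ and $q_+-q_->2b^2$. Starting from $r=0$, the rule defines a periodic function $q(t)$. The Riccati equation for $s=\dot r/r$ shows that $\ln|\dot r|$ increases between successive zeros of $r$ by
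\[
\Gamma=\int_0^\infty\Big(\frac s{P_-}-\frac s{P_+}\Big)ds,\qquad P_\pm=s^2\mp bs+\kappa_\pm .
\]
If $\kappa_->b^2/4$ and $\cos\psi_\pm=b/(2\sqrt{\kappa_\pm})$, this is
\begin{equation}
\Gamma=\tfrac12\ln\frac{\kappa_+}{\kappa_-}-\psi_-\cot\psi_--(\pi-\psi_+)\cot\psi_+ .
\label{closed}
\end{equation}
The integrand changes from positive to negative at $s_0=(q_+-q_-)/2b>b$. So does $w(s)-w(s_0)$, where $w=1/P_-+1/P_+$. Differentiation in $k$ multiplies the integrand by $-2w$, so $\partial_k\Gamma<-2w(s_0)\Gamma$. Therefore $\Gamma$ has at most one zero, and is positive before it and negative after it. By Eq.~(\ref{closed}), the zero lies in
\[
\begin{array}{ll}
(4.80,4.81)&\text{for }(q_-,q_+)=(0,\omega_0^2),\\
(20.2,20.3)&\text{for }(q_-,q_+)=(-\omega_0^2,\omega_0^2),\\
(24.09,24.10)&\text{for }(q_-,q_+)=(-L,L).
\end{array}
\]
The last zero defines $k_*$. The first two rules are controls with $g=0$, so $\Lambda(k,0)>0$ for $0<k\le20.2$. The third has $g=bv_*$, so $\Lambda(k,v_*)>0$ for $L/2<k<k_*$.

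Now let $k\ge20$ and $\Omega^2=2k$. Write $\Omega r=R\sin\phi$ and $\dot r=R\cos\phi$. Then $\dot\phi=\Omega D$ and $\Omega\dot R/R=Z$, where
\begin{align*}
D&=1+\frac b\Omega\sin\phi\cos\phi+\frac q{\Omega^2}\sin^2\phi,\\
Z&=-b\Omega\cos^2\phi-q\sin\phi\cos\phi,
\end{align*}
and $|D-1|<0.04$. Over a half-turn of $\phi$, the supremum of $\Omega^2\Delta\ln R-\ell\Omega\int(g-bv)\,dt$ among all controls is
\begin{equation}
G_v(k,\ell)=\int_0^\pi\max_{(g,q)\in\mathcal C}\frac{Z-\ell(g-bv)}D\,d\phi .
\end{equation}
Summing over half-turns gives
\begin{equation}
G_v(k,\ell)<0,\ \ \ell(v'-v)\le0\ \Longrightarrow\ \Lambda(k,v')<0.
\label{excl}
\end{equation}
Since $\partial_q(Z/D)=-\sin\phi\cos\phi/D^2$, the maximizer at $\ell=0$ is the third switching rule, and it is unique for almost every $\phi$. No half-turn can thus gain more than the $\Gamma$ of that rule. This proves (iii).

At $k=k_*$ we have $G_v(k_*,0)=0$. By uniqueness of the maximizer,
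\[
\partial_\ell G_v(k_*,0)=-b(v_*-v)\int_0^\pi D^{-1}d\phi .
\]
For $v\ne v_*$, a small $\ell$ with the sign of $v_*-v$ therefore makes $G_v$ negative at $k_*$ and at nearby couplings. Equation~(\ref{excl}), applied with $v$ on either side of $v_*$, proves the limit in (ii).

It remains to locate $k_\circ$. Let $20\le k\le k_*$, so that $6.32<\Omega<7$. On $\mathcal C$ we have $|g|<0.148$, and $\mathcal C$ contains $(\pm0.073,0)$. Using these two points,
\[
G_0(k,\ell)\ge\pi\Big(\frac{0.438}{1.04}-\frac{0.35}{0.96}\Big)>0\quad\text{for }|\ell|\ge6.
\]
For $|\ell|\le6$ we have $|Z-\ell g|<2.2$ and $|\partial_\Omega D|<0.01$. Hence
\[
\partial_\Omega\frac{Z-\ell g}D\le-0.096\cos^2\phi+0.024,
\]
and the right side has a negative integral. So $\min_{|\ell|\le6}G_0$ is continuous and strictly decreasing in $k$. It is nonnegative at $20.2$ by Eq.~(\ref{excl}), and it is negative at $k_*$. Define $k_\circ$ by
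\begin{equation}
\min_{|\ell|\le6}G_0(k_\circ,\ell)=0.
\label{kcirc}
\end{equation}

For $k_\circ<k<k_*$, some $\ell$ has $G_0<0$. This $\ell$ is positive, because the third rule gives $G_0>0$ for $\ell\le0$. Equation~(\ref{excl}) completes (ii).

For $20\le k<k_\circ$ we have $\inf_\ell G_0>0$. By convex duality, the closed convex hull of the half-turn values of $(\Delta\ln R,\int g\,dt)$ contains a point with positive first coordinate and zero second coordinate. Concatenating half-turns in the corresponding proportions proves (i). \eop

We now turn to the control of reversals, which is our main result.

\begin{theorem}\label{T3}
Let $K=\{k_1,\dots,k_n\}$ satisfy $\Lambda(K,0)>0$. There is $c>0$ with the following property. Choose $v_0\in[0,c]$, $v_1,\dots,v_n\in[-c,c]$, an ensemble and $\varepsilon>0$. Then there is an interval $I$ around $a=1$ such that, for every $Q>0$, some smooth periodic unbiased waveform $f$ gives, for $a\in I$,
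\begin{align*}
J(k_j,a)&\simeq v_j\quad(j=1,\dots,n),\\
J(0,a)&\simeq\begin{cases}+v_0,&Qa\in\mathbb Z+\frac14,\\ -v_0,&Qa\in\mathbb Z+\frac12.\end{cases}
\end{align*}
If $v_0=0$, then $J(0,a)\simeq0$ on all of $I$.

The hypothesis holds if $K\subset(0,\omega_0^2/2)$, and also if $b=0.1$ and $K=\{k\}$ with $k\le4.8$. In these two cases $I$ may be any interval $[a_1,a_2]\ni1$ with $a_2<2a_1$, fixed before $c$, and $f$ may be taken antiperiodic, $f(t+T)=-f(t)$.
\end{theorem}

Since $I$ does not depend on $Q$, the single ratchet can have any number of reversals in $I$ while the pair has none. For $b=0.1$, Theorem~\ref{T2} shows that this applies to each coupling below $k_\circ$.

For the proof we replace the drive by a time-dependent potential. We then hold each pair in a stable desynchronized state, and use its internal vibration to move it independently of the other systems.

Put $x_i=y_i+aX(t)$ and $f=\ddot X+b\dot X$. If $X$ is periodic, $f$ is unbiased. The $y_i$ obey the undriven equations in the potential $V(y+aX)$. Let $X$ cycle rapidly through finitely many values, with time fractions approximating a probability measure $\mu$, and smooth its jumps over a vanishing fraction of the time. The time integrals of the two Fourier coefficients of the potential then converge uniformly to those of
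\begin{equation}
W^a(y)=\int V(y+as)\,\mu(ds).
\label{avg}
\end{equation}
Integration by parts and Gronwall's inequality show that the flow converges to the flow in $W^a$, uniformly for times, amplitudes and initial states in compact sets. Finitely many such stages can be concatenated, with $X=0$ near both ends.

A \emph{protocol} is a piecewise continuous path $W_t$, of finite duration, in the convex hull of the translates of $V$. We identify it with the map it induces on $(Y,\dot Y,r,\dot r)$, now formed from the $y_i$. Approximating $W_t$ by a piecewise constant path, we see that drives reproduce any protocol as accurately as desired for $a$ near $1$.

Some protocols can be reproduced on a whole window $[a_1,a_2]\ni1$ with $a_2<2a_1$, which we now fix. For even $\mu$, Eq.~(\ref{avg}) equals $\hat\mu(a)V_1+\hat\mu(2a)V_2$, where $\hat\mu(a)=\int\cos(2\pi as)\,\mu(ds)$. A Fej\'er kernel convolved with a Gaussian gives an even density bounded below by a multiple of $(1+s^2)^{-1}$, whose transform vanishes for $|a|\ge a_1$. It stays positive if we add small smooth even bumps to its transform, away from $a=0$. The intervals $[a_1,a_2]$ and $[2a_1,2a_2]$ are disjoint. Hence, for some $\gamma>0$, every potential
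\begin{equation}
\gamma_1V_1+\gamma_2V_2,\qquad|\gamma_1|,|\gamma_2|\le\gamma,
\label{small}
\end{equation}
is produced on the whole window by one even measure. The point mass at $0$ produces $V$. We call a protocol \emph{even} if it uses only convex combinations of these potentials.

Even protocols can switch the potential off. Since $V_1'$ and $V_2'$ have no common zero, they can also steer a synchronized state along any path with small $|\ddot Y+b\dot Y|$.

We follow $n+1$ systems at once: the single ratchet, labeled $0$ and identified with the motion in $\Sigma$, and the pairs with couplings $k_1,\dots,k_n$. Put $k_0=0$. A \emph{loop} is a protocol that fixes the state $0$ of rest at the origin. Its linearization there consists of one $2\times2$ block for $(Y,\dot Y)$ and one block for the $(r,\dot r)$ of each pair.

\begin{lemma}\label{L1}
Each point of $SL_2(\mathbb R)^{n+1}$ has a neighborhood on which there is a smooth family of even loops, of one common duration $\tau$, such that the loop indexed by $B$ has linearization $e^{-b\tau/2}B$.
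\end{lemma}

\pf We follow the argument of Ref.~\cite{JS}. Alternate the potentials $\lambda V$ for two values $\lambda\in(b^2/4\omega_0^2,1]$. After the factor $e^{-bt/2}$ is removed and a fixed change of basis is made, the generators are $\bigoplus_j(\mathsf e-\kappa_j\mathsf f)$. Here $\mathsf e,\mathsf f,\mathsf h$ is the standard basis of $\mathfrak{sl}_2$, and $\kappa_j=2k_j+\lambda\omega_0^2-b^2/4>0$.

Their difference gives $\bigoplus\mathsf f$. Brackets then give $\bigoplus\mathsf h$, $\bigoplus\mathsf e$ and all $\bigoplus\kappa_j^p\mathsf f$. The $\kappa_j$ are distinct, so the whole Lie algebra is generated. It equals its own commutator, so the rank is still full when time is adjoined as a coordinate.

For a bracket-generating family, some composition of forward flows is a local diffeomorphism as a function of its positive durations~\cite{Krener}. Fixing the total duration gives a smooth family covering an open set $O$ of the group. Both generators have relatively compact flows, so their backward flows are limits of forward flows. The forward products are therefore dense. Given $B$, append a product lying in $BO^{-1}$. \eop

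Next we build a loop that amplifies the separation. Assume $\Lambda(K,v)>0$, and take a long, piecewise constant control that gives exponential growth for all $k\in K$, with mean of $g$ near $bv$. Write each of its values as a convex combination $\sum_lw_l(-V'(z_l),V''(z_l))$. Let $Y(t)$ solve $\ddot Y+b\dot Y=g$ from rest. In the protocol
\[
W_t(y)=\sum_lw_lV(y-Y(t)+z_l),
\]
$Y(t)$ is a synchronized solution, and its transverse propagators are the $M_k$.

If $v=0$, then $Y(T)=o(T)$, and we steer back to $0$ in time $o(T)$. If $v\ne0$, we steer to rest at a nearby integer in bounded time, and understand loops modulo that integer shift. In both cases we get a loop whose transverse blocks all have arbitrarily large norm, and whose mean velocity is as close to $v$ as desired.

In the two special cases of Theorem~\ref{T3} this loop can be taken even. If all $2k_j<\omega_0^2$, we steer to $h$, wait there in the potential $V$, and steer back. The control $(0,-\omega_0^2)$ used while waiting also shows that $\Lambda(K,0)>0$. If $b=0.1$ and $k\le4.8$, we stay at the origin and switch $V$ off and on by the first rule above. All further protocols will be even, except for copies of this loop and for the pulse (\ref{pulse}).

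By Lemma~\ref{L1} and compactness, we can append any set of rotations in bounded time. Choose them so that the transverse blocks become symmetric and positive, and the longitudinal block becomes traceless. Call the resulting loop $\Psi$, let $T_\Psi$ be its duration, and put $d=e^{-bT_\Psi/2}$. For pair $j$ its eigenvalues are $\lambda_j>1$, $d^2/\lambda_j$, and two nonreal numbers of modulus $d$. A small change within the family of Lemma~\ref{L1} makes every $\ln\lambda_j/\ln d$ irrational.

Sternberg's theorem states that a smooth local diffeomorphism is smoothly linearizable if no eigenvalue is a product of two or more eigenvalues, repetitions allowed~\cite{Sternberg}. Such a relation would give integers with $\sum m_i\ge1$ and
\[
\lambda_j^{m_1-m_2}d^{\,2m_2+m_3+m_4}=1.
\]
Irrationality forces both exponents to vanish, so $\sum m_i=0$, a contradiction. Averaging the linearizing map over the exchange of the particles makes it equivariant. For each pair we thus have local coordinates $(u,s,\xi)\in\mathbb R\times\mathbb R\times\mathbb R^2$ in which $\Psi$ is linear. It multiplies $u$ by $\lambda_j$, $s$ by $d^2/\lambda_j$ and $|\xi|$ by $d$. Exchange reverses $u$ and $s$ and fixes $\xi$.

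The following lemma supplies the nonlinearity that will saturate the growth.

\begin{lemma}\label{L2}
There is a smooth family of even loops $E_\alpha$, for small $\alpha\in\mathbb R^n$, such that for pair $j$ the $u$ component of $E_\alpha(u,0,0)$ is $\alpha_ju+\beta_j(\alpha)u^3+O(u^5)$, with $\beta_j(0)\ne0$.
\end{lemma}

\pf The expansion is odd by symmetry. We use three stages. The first is a loop that turns each $u$ axis into the direction $r=0$. The second is the potential $\eta\chi(t)V$ for $0\le t\le1$. The third is a loop that, at $\eta=0$, turns the resulting direction into the $s$ axis, so that $\alpha=0$. By Lemma~\ref{L1}, varying the third stage gives all small $\alpha$ smoothly. It remains to make $\beta_j\ne0$.

Let $\mathcal X$ be the space of continuous $\chi$ that are orthogonal, with weight $e^{bt}$, to all products $r\tilde r$ of two free solutions of the same pair. Here ``free'' means with the potential off. For $\chi\in\mathcal X$, variation of constants gives $\partial_\eta\alpha=0$ at $\eta=0$.

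Fix $j$. Let $r_j(t)$ be the free solution reached from the $u$ axis in the linear approximation, so that $r_j(0)=0$. Require $\chi$ to be orthogonal also to the products $Y\tilde Y$ and $Yr\tilde r$ of free solutions of pair $j$, but not to $r_j^4$.

To see that this is possible, let $\zeta_\pm=-b/2\pm(b^2/4-2k_j)^{1/2}$. The listed products of pair $j$ have exponents $0$, $-b$, $-2b$, $2\zeta_\pm$ and $2\zeta_\pm-b$. Those of the other pairs have exponents with real part above $-2b$. If $\zeta_+\ne\zeta_-$, then $r_j^4$ contains the exponent $4\zeta_-$, which is none of these. If $\zeta_+=\zeta_-$, then $r_j^4\propto t^4e^{-2bt}$, whereas the products contain at most $t^2$.

Along the free trajectory coming from $(u,0,0)$ we have $Y=O(u^2)$ and $r=ur_j+O(u^3)$. Up to $O(u^4)$, the perturbing forces on $Y$ and $r$ are $-\eta\chi$ times
\begin{gather*}
\omega_0^2Y+\tfrac12V'''(0)r^2,\\
\omega_0^2r+V'''(0)Yr+\tfrac16V''''(0)r^3.
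\end{gather*}
To first order in $\eta$, their effect is found by integrating them against $e^{bt}\tilde Y$ and $e^{bt}\tilde r$, respectively. Only the $r^3$ term survives. Since $\alpha_j=0$, the linear functional that gives the final $u$ annihilates $r_j$, so it is a nonzero multiple of the Wronskian with $r_j$. Consequently
\[
\partial_\eta\beta_j\propto V''''(0)\int_0^1\chi\,e^{bt}r_j^4\,dt\ne0 .
\]

Each $\partial_\eta\beta_j$ is thus a nonzero linear functional on $\mathcal X$, and one $\chi$ makes all of them nonzero. For small $\eta\ne0$, restore $\alpha=0$ by an $O(\eta^2)$ change in the third stage. All $\beta_j$ are then nonzero. \eop

\begin{lemma}\label{L3}
For each $A\subset\{1,\dots,n\}$ there is a loop $\Phi_A$ with these properties. For the systems $j\notin A$, including the single ratchet, $0$ is a sink. For each pair $j\in A$ there are two sinks outside $\Sigma$, related by exchange and as close to $0$ as desired. They attract all states near $0$ except those on a smooth hypersurface that locally contains $\Sigma$. The mean velocity of $\Phi_A$ is as close to that of $\Psi$ as desired.
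\end{lemma}

\pf Take $\Psi^N\circ E_\alpha$ with $N$ large. Set $\alpha_j=0$ for $j\notin A$, and $\alpha_j=-\frac32\lambda_j^{-N}\,\mathrm{sgn}\,\beta_j(0)$ for $j\in A$. With $\rho=\lambda_j^{-N/2}$, rescale
\[
u=\rho U,\qquad s=\rho^3S,\qquad \xi=\rho^2\Xi .
\]
By symmetry, the $u$ component of $E_\alpha$ is
\[
\alpha_ju+\beta_ju^3+c_1s+u\,c_2\cdot\xi+O(\rho^5),
\]
for coefficients $c_1,c_2$ that are smooth in $\alpha$. Its $s$ component is $O(\rho)$ and its $\xi$ component is $O(\rho^2)$. After $\Psi^N$, the new $S$ is $O(d^{2N})$ and the new $\Xi$ is $O(d^N)$. By Taylor's theorem the rescaled map converges in $C^1$ on compact sets to
\[
(U,S,\Xi)\mapsto(\lambda_j^N\alpha_jU+\beta_jU^3+c_1S+Uc_2\cdot\Xi,\,0,\,0),
\]
where $\lambda_j^N\alpha_j$ does not depend on $N$.

For $j\notin A$ the limiting eigenvalues at $0$ vanish, so $0$ is a sink. For $j\in A$ the limit on the $U$ axis is $\pm(\frac32U-|\beta_j|U^3)$. Up to sign, its iterates carry every $U$ with $0<|U|\le U_*=(2|\beta_j|)^{-1/2}$ to $U_*$, where the derivative vanishes. If the sign is negative for some $j$, we apply the loop twice.

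The sinks, compact parts of their basins, and the local unstable curve of the saddle $0$ all persist under small $C^1$ perturbations. For large $N$ both unstable branches therefore end at the sinks. A state near $0$ that is not on the local stable manifold leaves along one of these branches, and so enters a basin. The stable manifold contains $\Sigma$ locally, because $0$ is a sink within $\Sigma$. Finally, $E_\alpha$ occupies a vanishing fraction of the duration. \eop

Write $\Phi=\Phi_{\{1,\dots,n\}}$, and from now on identify states related by exchange. Let $p_j$ be the sink of system $j$ under $\Phi$, with $p_0=0$, and let $\mathcal B_j$ be its basin. Let $\mathcal D_j$ be the basin of $0$ in the static potential $V$. We may assume $p_j\in\mathcal D_j$. ``Waiting'' will mean applying the static potential $V$. No protocol can bring a state from outside $\Sigma$ into $\Sigma$.

\begin{lemma}\label{L4}
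For each pair there are $\nu_j>0$ and a continuous phase $\varphi_j$ on $\mathcal D_j\setminus\Sigma$ with the following property. Given a compact $C\subset\mathcal D_j\setminus\Sigma$ and $\vartheta>0$, waiting for any sufficiently large time $t$ sends into $\mathcal B_j$ every $z\in C$ with
\begin{equation}
|\cos(\nu_jt+\varphi_j(z))|\ge\vartheta .
\label{phase}
\end{equation}
The same holds for the basins of each $\Phi_A$.
\end{lemma}

\pf While waiting, $q-\omega_0^2$ decays exponentially, uniformly on $C$. By variation of constants, $e^{bt/2}(r,\dot r)$ tends uniformly to a nonzero harmonic oscillation that depends continuously on $z$. Its frequency is $\nu_j=(2k_j+\omega_0^2-b^2/4)^{1/2}$. The exceptional hypersurface of Lemma~\ref{L3} contains $\Sigma$, so it has an equation $l\cdot(r,\dot r)=0$, where $l$ is a continuous function of the state and $l(0)\ne0$. Thus $e^{bt/2}\,l\cdot(r,\dot r)$ equals a positive continuous function of $z$ times $\cos(\nu_jt+\varphi_j(z))$, plus $o(1)$. \eop

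For given $z$, the times that violate (\ref{phase}) have density at most $\vartheta$. Suppose each system $j$ lies in $m_j+\mathcal D_j$ for an integer $m_j$, with the pairs outside $\Sigma$. Taking $\vartheta<1/n$, we find one waiting time that brings all of them into $m_j+\mathcal B_j$. We call a protocol that sends every $p_j$ into $m_j+\mathcal B_j$ a \emph{move} with displacement $(m_0,\dots,m_n)$.

\begin{lemma}\label{L5}
Let $v=0$. There are moves with displacement $\pm e_j$ for each unit vector $e_j$, $0\le j\le n$. There is also a continuous family of protocols, indexed by an angle $\sigma$, that sends $p_j$ into $\mathcal B_j$ for every pair and every $\sigma$, and is a move by $e_0$ at $\sigma=\pi/2$ and by $-e_0$ at $\sigma=\pi$. It depends on $\sigma$ only through the potential
\begin{equation}
(1-\eta)V+\eta(\cos\sigma\,V_1+\cos2\sigma\,V_2).
\label{pulse}
\end{equation}
\end{lemma}

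\pf Moves can be composed if enough iterates of $\Phi$ are placed between them. Waiting until all systems are near $0$, steering to $\pm1$, and waiting again gives the displacements $\pm\mathbf 1=\pm(1,\dots,1)$.

To separate a pair from the single ratchet, consider $Y_\infty=Y+\dot Y/b$. This is the point at which the pair comes to rest if the potential is switched off. While a pair in $\mathcal D_j\setminus\Sigma$ waits, $Y_\infty$ is analytic in time and tends to zero. Suppose it vanished identically. Then $g\equiv0$ and $Y\propto e^{-bt}$. At late zeros of $r$ we would have $V'(Y)=0$, which forces $Y\equiv0$. But then $g=-\frac12V'''(0)r^2+O(r^4)\not\equiv0$. We can therefore wait until the values $Y_\infty$ of all pairs under consideration are nonzero and arbitrarily small.

Rest at $h$ is a saddle of the single ratchet, and its unstable branches lose energy and end in the wells $0$ and $1$. By Lemma~\ref{L1} and steering, there are protocols $H^\pm$ that take rest at $0$ to rest at $h$, and take the direction of increasing $Y$ to plus or minus the unstable direction. They send rest at any small $Y_\infty\ne0$ into the basin of well $0$ or well $1$, according to the sign of $\pm Y_\infty$.

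Now wait as above, switch the potential off for a long time, and apply $H^\pm$. The single ratchet ends exactly at rest at $h$. Since basins are open, each pair considered ends in $m_j+\mathcal D_j$ with $m_j\in\{0,1\}$. For one chosen pair, the sign in $H^\pm$ lets us prescribe $m_j$.

Next apply $(1-\eta)V+\eta W$ for unit time, with $\eta>0$ small. The pairs stay in their basins. To first order in $\eta$, the single ratchet acquires a displacement and a velocity that both have the sign of $-W'(h)$. It thus falls into well $1$ if $W'(h)<0$, and into well $0$ if $W'(h)>0$. Both cases occur for $W=\pm\gamma V_1$.

To single out pair $j$, design this sequence for its sink under $\Phi_{\{j\}}$. Precede it by a wait as in Lemma~\ref{L4} and by many iterates of $\Phi_{\{j\}}$. The other pairs are then so close to $0$ that they end in the same well as the single ratchet. After a final wait, we obtain the displacements $e_j$ and $\mathbf 1-e_j$. Together with $\pm\mathbf 1$, these generate all the $\pm e_j$, including $\pm e_0$.

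For the last claim, apply the sequence to all the $p_j$, using the pulse (\ref{pulse}). Here $W'(h)=V_1'(h)(\cos\sigma-\cos2\sigma)$ and $V_1'(h)<0$. The single ratchet therefore ends in well $1$ for $\sigma=\pi/2$ and in well $0$ for $\sigma=\pi$. For small $\eta$ the states of the pairs, and hence their phases $\varphi_j$, vary arbitrarily little with $\sigma$. By Lemma~\ref{L4}, one waiting time then serves all $\sigma$. Append moves that cancel the displacements $m_j$ of the pairs. Performing the result twice, followed by $-e_0$, gives the required family. \eop

\noindent\emph{Proof of Theorem~\ref{T3}.} Choose closed balls $N_j\subset\mathcal B_j$ around the $p_j$ that are so small that the protocols of Lemma~\ref{L5} send them into the stated basins. Append iterates of $\Phi$, so that each $N_j$ goes into the interior of its translate. Include a power of $\Phi$ as a move with zero displacement. Let $\tau$ bound all these durations, and put $c=1/[(n+1)\tau]$. One period of the protocol will consist of three blocks.

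The first block collects the ensemble. For system $j$, mix the ensemble in equal parts with a point mass at $p_j$. Almost every state has $Y_\infty\notin h+\mathbb Z$ and, for the pairs, lies outside $\Sigma$. Switching the potential off for a long time therefore brings compact sets of almost full weight into $\mathbb Z+\mathcal D_j$.

Averaged over long waiting times, the weight that violates (\ref{phase}) is at most $\vartheta$ for each pair. Hence one waiting time sends all but an arbitrarily small weight into $\mathbb Z+\mathcal B_j$, for all $j$ at once. In particular, it does so for the point masses. We obtain compact sets $C_j$, each containing more than $1-\varepsilon$ of the ensemble and a small ball $N_j'$ around $p_j$, that are sent into $\mathbb Z+\mathcal B_j$. Iterates of $\Phi$ then bring them into $\mathbb Z+N_j$.

The second block has duration $T+O(1)$. It contains $\lfloor|v_j|T\rfloor$ moves by $(\mathrm{sgn}\,v_j)e_j$ for each pair, and $\lfloor v_0T\rfloor$ copies of the $\sigma$-dependent protocol. Zero moves fill the remaining time. The third block consists of iterates of $\Phi$ that send $N_j$ into the interior of $N_j'$.

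The first and third blocks do not depend on $T$. One period thus sends $C_j$ into $\mathbb Z+\mathrm{int}\,N_j'$, and
\begin{equation}
N_j'\ \longrightarrow\ m_j+\mathrm{int}\,N_j',\qquad m_j=v_jT+O(1).
\label{trap}
\end{equation}
For the pairs this holds for every $\sigma$. For the single ratchet it holds at $\sigma=\pi/2$, and at $\sigma=\pi$ with $-v_0$ in place of $v_0$. If $v_0=0$, nothing depends on $\sigma$. Fix $T$ so large that the resulting mean velocities are within $\varepsilon$ of their targets.

These are inclusions of compact sets in open sets. They survive small uniform perturbations of the map over one period, with a margin that is uniform in $\sigma$. Replace the protocol by a piecewise constant one, and represent its potentials by measures as in Eq.~(\ref{avg}). For the pulse (\ref{pulse}), use weight $1-\eta$ at $0$ and weight $\eta/2$ at each of $\pm Q$. This gives exactly $\sigma=2\pi Qa$.

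The other measures are finite in number and independent of $Q$. The inclusions therefore hold on an interval $I$ of amplitudes that is independent of $Q$. For given $Q$, a sufficiently fast smooth $X$ preserves them on all of $I$. Repeating $X$ periodically and iterating (\ref{trap}) gives the stated currents.

In the two special cases all the measures are even, and all potentials other than the pulse are independent of $a\in[a_1,a_2]$. So $I=[a_1,a_2]$ is allowed. Moreover, $-X$ approximates the same protocol as $X$, so we may continue $X$ antiperiodically. \eop

\noindent\emph{Proof of Theorem~\ref{T1}(b).} Use the same first and third blocks with $K=\{k\}$, and let the second block consist of many iterates of $\Phi$. By Lemma~\ref{L3}, the mean velocity is as close to $v$ as desired. After each period the trajectories are in $\mathbb Z+N_1'$, which has positive distance from $\Sigma$. \eop

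Theorem~\ref{T3} also produces reversals as a function of the coupling. Alternating the signs of the $v_j$ gives any number of them, between prescribed couplings in $(0,0.499)$. For $b=0.1$ the same is possible near any $k<k_\circ$, because the expanding eigenvalue of $\Psi$ persists when $k$ changes slightly.

Finally, one may ask whether synchronization gives the largest current for every waveform, as it did in the simulations of Ref.~\cite{Vincent}. It does not. Let $b=0.1$ and $k'>k_*$. The estimate behind Theorem~\ref{T2}(iii) shows that $0$ is a sink of $\Phi$ for the pair with coupling $k'$. Started from $0$, this pair follows the single ratchet exactly, so it can be added to the proof as a further copy of system $0$. Taking $v_0=0$ and $v_1=c$, we obtain, for any $0<k<k_\circ$, a waveform with $J(k,a)\simeq c$ and $J(k',a)\simeq0$ throughout $I$. Since $c$ does not depend on $\varepsilon$, the desynchronized current exceeds the synchronized one by an arbitrarily large factor.

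In summary, two elastically coupled ratchets at damping $0.1$ have three regimes. Below $k_\circ$, the coupling can remove any number of reversals and impose a current of either sign. Between $k_\circ$ and $k_*$, the asymmetry of the potential fixes the direction of every desynchronized current. Above $k_*$, only the states of the single ratchet survive. The restrictions hold for all unbiased drives, including sinusoidal ones. The existence results use designed waveforms that are strong and rapidly oscillating, and we have not estimated the constant $c$. How much of this control remains available with a purely sinusoidal force is an open question.

\end{document}
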